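\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,bm,geometry}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Fca}{\mathcal{F}}
\newcommand{\Gca}{\mathcal{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\el}{\mathbb{L}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pr}[1]{\left(#1\right)}
\newcommand{\ens}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ind}[1]{\mathbf{1}_{\ens{#1}}}
\newcommand{\gr}[1]{\bm{#1}}
\newcommand{\gri}{\gr{i}}
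\newcommand{\grj}{\gr{j}}
\newcommand{\grn}{\gr{n}}
\newcommand{\grN}{\gr{N}}
\newcommand{\imd}{\preccurlyeq}
\newcommand{\smd}{\succcurlyeq}
\newcommand{\conv}{\leq_{\operatorname{conv}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the deviation inequality for Banach-valued orthomartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Giraudo's deviation inequality for orthomartingale difference random fields in a smooth Banach space, using Doob's inequality and one stopping time. The proof also removes the logarithmic factor from the bound, which improves a rate in the law of large numbers.
\end{abstract}

\section{Tail bounds for orthomartingale difference random fields}

\subsection{Introduction, motivation and contribution}

Rates in the law of large numbers are often obtained by comparing the tail of a maximum of partial sums with the tail of a simpler function of the increments. For martingales, such comparisons are due to Nagaev \cite{Nag03} in the real case and to Giraudo \cite{Gir19} in smooth Banach spaces.

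An orthomartingale is a process indexed by $\Z^d$ which is a martingale in each coordinate direction. Giraudo \cite{Gir22} proved that the tail of its maximum over a rectangle is controlled by that of the sum of the $p$-th powers of the norms of its increments. His proof combines a good-$\lambda$ estimate from \cite{Gir19}, a comparison between conditional and unconditional sums, and a composition rule for a three-parameter family of integral operators acting on tail functions.

The present note contains the following.
\begin{enumerate}
\item We prove this inequality without any of these three tools. The only martingale inequalities we use are Doob's and the one which defines the constant $C_{p,\B}$ appearing in the statement. The whole argument is in Subsection~\ref{subsec:main}.
\item The bound we reach is stronger: it has no logarithmic factor, and its constant is explicit.
\item As a consequence, the logarithm also disappears from the version under convex domination, and a moment condition for complete convergence is weakened.
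\end{enumerate}

\subsection{Statement of the deviation inequality}

We keep the setting of \cite{Gir22}. On $\Z^d$, the order $\imd$ and the minimum are taken coordinatewise, $\gr{e}_1,\dots,\gr{e}_d$ is the canonical basis, and $\gr{1}=(1,\dots,1)$. Throughout, $\pr{\B,\norm{\cdot}_\B}$ is a separable Banach space.

\begin{Definition}
A family of $\sigma$-algebras $\pr{\Fca_{\gri}}_{\gri\in\Z^d}$, non-decreasing for $\imd$, is a completely commuting filtration if
\begin{equation}\label{eq:commute}
\E{\E{\xi\mid\Fca_{\gri}}\mid\Fca_{\grj}}=\E{\xi\mid\Fca_{\min\ens{\gri,\grj}}}
\end{equation}
for all integrable $\xi$ and all $\gri,\grj\in\Z^d$.
\end{Definition}

By testing against linear functionals, \eqref{eq:commute} extends to $\B$-valued $\xi$.

\begin{Definition}
An orthomartingale difference random field for such a filtration is a family $\pr{X_{\gri}}_{\gri\in\Z^d}$ of integrable $\B$-valued random variables such that $X_{\gri}$ is $\Fca_{\gri}$-measurable and $\E{X_{\gri}\mid\Fca_{\gri-\gr{e}_\ell}}=0$ for all $\gri\in\Z^d$ and $1\leq\ell\leq d$.
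\end{Definition}

\begin{Definition}
For $1<p\leq 2$, let $C_{p,\B}\in[0,\infty]$ be the least constant such that every finite $\B$-valued martingale difference sequence $\pr{D_k}_{k=1}^n$ satisfies
\begin{equation}\label{eq:type}
\E{\norm{\sum_{k=1}^nD_k}_\B^p}\leq C_{p,\B}\sum_{k=1}^n\E{\norm{D_k}_\B^p}.
\end{equation}
\end{Definition}

The space $\B$ is called $r$-smooth, $1<r\leq2$, if it has an equivalent norm whose modulus of smoothness at $t$ is $O(t^r)$. In that case $C_{p,\B}$ is finite for every $p\in(1,r]$, see \cite{Ass75,Pis75}. Smoothness enters only through this finiteness.

For $\grn,\grN\smd\gr{1}$, put
\begin{equation}
S_{\grn}=\sum_{\gr{1}\imd\gri\imd\grn}X_{\gri},\qquad
M_{\grN}=\max_{\gr{1}\imd\grn\imd\grN}\norm{S_{\grn}}_\B,\qquad
Y_{\grN}=\pr{\sum_{\gr{1}\imd\gri\imd\grN}\norm{X_{\gri}}_\B^p}^{1/p}.
\end{equation}
The main result of \cite{Gir22} (Theorem~1.6 there) states that if $\B$ is $r$-smooth, $1<p\leq r$ and $q>p$, then for some function $f_{p,q,d}$ and all $t>0$,
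\begin{multline}\label{eq:giraudo}
\PP\pr{M_{\grN}>t}\leq f_{p,q,d}\pr{C_{p,\B}}\int_0^1u^{q-1}\PP\pr{Y_{\grN}>tu}\dd u\\
+f_{p,q,d}\pr{C_{p,\B}}\int_1^\infty u^{p-1}\pr{1+\log u}^{d-1}\PP\pr{Y_{\grN}>tu}\dd u.
\end{multline}

The proof in \cite{Gir22} is an induction on $d$. Doob's inequality removes the maximum in the last direction, the induction hypothesis handles the other directions, and what remains is a one-parameter martingale in an $\ell^p$-sum of copies of $\B$. We borrow this scheme, but change the quantity carried through it. When a tail probability is carried, each step returns an integral of tails, and these integrals have to be composed; this is where the logarithm arises. We carry instead the expectation of
\begin{equation}
\Phi(x)=\min\ens{x^p,x^q},\qquad x\geq0,
\end{equation}
which each step returns in the same form. Moreover, both one-parameter steps then follow from a single lemma.

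That lemma (Lemma~\ref{lem:level}) is a variant with $p$-th powers of the Garsia--Neveu lemma \cite{Gar73,Nev75}. The idea of checking its hypothesis by restarting the martingale at a stopping time also goes back to Garsia; see \cite{LLP80} and \cite[Section~6]{BS15}. The resulting one-parameter estimate (Lemma~\ref{lem:martingale}) is, up to constants, a case of the convex function inequality of Burkholder, Davis and Gundy \cite{BDG72}, treated for spaces satisfying \eqref{eq:type} in \cite[Appendix~A]{Hau09}. We prove both lemmas in full and use none of these results.

\begin{Theorem}\label{thm:main}
Let $1<p\leq2$, $q>p$ and $d\geq1$, and assume that $C_{p,\B}<\infty$. Put
\begin{equation}\label{eq:constants}
\kappa=2^{(q+1)/p}\frac{p}{p-1},\qquad\lambda=\kappa^2\pr{1+C_{p,\B}^{1/p}}.
\end{equation}
Every $\B$-valued orthomartingale difference random field $\pr{X_{\gri}}_{\gri\in\Z^d}$ for a completely commuting filtration satisfies, for all $\grN\smd\gr{1}$ and $t>0$,
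\begin{equation}\label{eq:modular}
\E{\Phi\pr{M_{\grN}/t}}\leq\E{\Phi\pr{\lambda^dY_{\grN}/t}}
\end{equation}
and
\begin{equation}\label{eq:main}
\PP\pr{M_{\grN}>t}\leq q\lambda^{dq}\pr{\int_0^1u^{q-1}\PP\pr{Y_{\grN}>tu}\dd u+\int_1^\infty u^{p-1}\PP\pr{Y_{\grN}>tu}\dd u}.
\end{equation}
\end{Theorem}

Since $1+\log u\geq1$ for $u\geq1$, inequality \eqref{eq:main} implies \eqref{eq:giraudo} in its whole range, with $f_{p,q,d}(C)=q\kappa^{2dq}(1+C^{1/p})^{dq}$. Its right hand side is finite as soon as the increments belong to $\el^p$.

Multiplying \eqref{eq:modular} by $t^q$ and letting $t\to\infty$ gives $\norm{M_{\grN}}_q\leq\lambda^d\norm{Y_{\grN}}_q$ by monotone convergence. This recovers the moment inequality of \cite{Gir22}, whose real-valued predecessor is in \cite{Faz05}.

For non-negative random variables, write $U\conv V$ if $\E{\phi(U)}\leq\E{\phi(V)}$ for every non-decreasing convex $\phi\colon\R\to\R$. The next statement is Corollary~1.7 of \cite{Gir22} with the factor $(1+\log u)^d$ deleted.

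\begin{Corollary}\label{cor:convex}
In the setting of Theorem~\ref{thm:main}, let $V\geq0$ satisfy $Y_{\grN}^p\conv V^p$. Then for all $t>0$,
\begin{align}
\PP\pr{M_{\grN}>t}&\leq\frac qp\lambda^{dq}\,\E{\Phi\pr{V/t}}\label{eq:convex}\\
&\leq\frac{q^2}p\lambda^{dq}\int_0^\infty\min\ens{u^{p-1},u^{q-1}}\PP\pr{V>tu}\dd u.\notag
\end{align}
\end{Corollary}

\section{Application to the law of large numbers over rectangles}

Write $\abs{\grn}=n_1\cdots n_d$ and $\log_+x=\log\max\ens{x,1}$. Theorem~2.3 of \cite{Gir22} gives the convergence of the series below under a moment condition of order $\el^r\log^{2d}\el$. Corollary~\ref{cor:convex} halves the exponent of the logarithm.

\begin{Theorem}\label{thm:rates}
Let $\B$ be $r$-smooth and $\alpha>1/r$. There is a constant $K$, depending only on $r$, $d$, $\alpha$ and $C_{r,\B}$, such that for every identically distributed $\B$-valued orthomartingale difference random field and every $\varepsilon>0$,
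\begin{equation}
\sum_{\grn\smd\gr{1}}\abs{\grn}^{r\alpha-2}\PP\pr{M_{\grn}>\varepsilon\abs{\grn}^\alpha}\leq K\,\E{\xi^r\pr{1+\log_+\xi}^d},
\quad\text{where }\xi=\frac{\norm{X_{\gr{1}}}_\B}{\varepsilon}.
\end{equation}
\end{Theorem}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}

The function $\Phi$ is increasing and satisfies
\begin{equation}\label{eq:Phi}
\Phi(x)\leq x^p\leq1+\Phi(x),\qquad\Phi(ax)\leq a^q\Phi(x)\qquad(x\geq0,\ a\geq1).
\end{equation}
We write $x_+=\max\ens{x,0}$.

\subsubsection{One-parameter estimates}

\begin{Lemma}\label{lem:level}
Let $\pr{Z_k}_{k=0}^n$ be a non-negative submartingale in $\el^p$, let $Z^*=\max_kZ_k$, and let $U\geq0$ be a random variable such that
\begin{equation}\label{eq:level}
\E{\pr{Z_n-s}_+^p}\leq\E{U^p\ind{Z^*>s}}\quad\text{for all }s>0.
\end{equation}
Then $\E{\Phi\pr{Z^*}}\leq\E{\Phi\pr{\kappa U}}$. In particular, $\E{\Phi\pr{Z^*}}\leq\E{\Phi\pr{\kappa Z_n}}$.
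\end{Lemma}

\begin{proof}
Let $w(x)=\min\ens{x,1}^{q-p}$, so that $\Phi(x)=x^pw(x)$ and $w(x)=\int_0^xw'(s)\dd s$ with $w'\geq0$. Doob's inequality \eqref{eq:doob} for the submartingale $\pr{Z_k-s}_+$, followed by \eqref{eq:level}, gives
\[
\E{\pr{Z^*-s}_+^p}\leq\pr{\frac p{p-1}}^p\E{U^p\ind{Z^*>s}}.
\]
Multiply by $w'(s)$ and integrate over $s>0$. On the left, restricting to $s\leq x/2$ shows that
\[
\int_0^\infty(x-s)_+^p\,w'(s)\dd s\geq(x/2)^pw(x/2)=\Phi(x/2)\geq2^{-q}\Phi(x).
\]
On the right, the indicator becomes $w(Z^*)$. By the choice of $\kappa$, we get the first inequality in
\[
2\,\E{\Phi\pr{Z^*}}\leq\E{\pr{\kappa U}^pw\pr{Z^*}}\leq\E{\Phi\pr{\kappa U}}+\E{\Phi\pr{Z^*}}.
\]
The second holds because $y^pw(x)\leq\Phi\pr{\max\ens{x,y}}\leq\Phi(y)+\Phi(x)$. Since $Z^*\in\el^p$, the last term is finite and can be subtracted. Finally, $U=Z_n$ always satisfies \eqref{eq:level}, as $\pr{Z_n-s}_+\leq Z_n\ind{Z^*>s}$.
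\end{proof}

\begin{Lemma}\label{lem:martingale}
Suppose that $C_{p,\B}\leq C<\infty$. Let $\pr{D_k}_{k=1}^n$ be a $\B$-valued martingale difference sequence in $\el^p$, and let $W=\pr{\sum_{k}\norm{D_k}_\B^p}^{1/p}$. Then
\[
\E{\Phi\pr{\norm{\sum_{k=1}^nD_k}_\B}}\leq\E{\Phi\pr{\kappa\pr{1+C^{1/p}}W}}.
\]
\end{Lemma}

\begin{proof}
Consider the submartingale $Z_k=\norm{D_1+\dots+D_k}_\B$, with $Z_0=0$. Fix $s>0$ and let $\tau$ be the first $k$ such that $Z_k>s$, with $\tau=\infty$ if there is none. On $\ens{\tau\leq n}=\ens{Z^*>s}$, the terms before $\tau$ have a sum of norm at most $s$, and $\norm{D_\tau}_\B\leq W$. Outside this event, $Z_n\leq s$. Hence
\[
\pr{Z_n-s}_+\leq W\ind{Z^*>s}+\norm{\sum_{k=1}^n\ind{\tau<k}D_k}_\B.
\]
The indicators $\ind{\tau<k}$ are predictable, so the last sum is a sum of martingale differences. They also vanish outside $\ens{Z^*>s}$, so by \eqref{eq:type} the $p$-th moment of its norm is at most $C\,\E{W^p\ind{Z^*>s}}$. Minkowski's inequality now gives \eqref{eq:level} with $U=(1+C^{1/p})W$. We conclude by Lemma~\ref{lem:level} and $Z_n\leq Z^*$.
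\end{proof}

\subsubsection{Induction on the dimension}

To prove \eqref{eq:modular}, we may take $t=1$ by scaling. We may also assume that its right hand side is finite, so that $Y_{\grN}\in\el^p$ by \eqref{eq:Phi}. Let $\Gca^\ell_k$ be the $\sigma$-algebra $\Fca_{\grN}$ with the $\ell$-th index replaced by $k$. By \eqref{eq:commute}, for $\gr{1}\imd\gri\imd\grN$ and $1\leq\ell\leq d$,
\begin{equation}\label{eq:directional}
X_{\gri}\text{ is }\Gca^\ell_{i_\ell}\text{-measurable}\quad\text{and}\quad\E{X_{\gri}\mid\Gca^\ell_{i_\ell-1}}=0,
\end{equation}
since this conditional expectation equals $\E{X_{\gri}\mid\Fca_{\gri-\gr{e}_\ell}}$.

We show by induction on $d\geq0$ that $\E{\Phi\pr{M_{\grN}}}\leq\E{\Phi\pr{\lambda^dY_{\grN}}}$ for every family $\pr{X_{\gri}}_{\gr{1}\imd\gri\imd\grN}$ in $\el^p$ which satisfies \eqref{eq:directional} for some filtrations $\Gca^1,\dots,\Gca^d$. For $d=0$, the family is a single random variable and the two sides are equal.

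Let $d\geq1$ and $n=N_d$. Write the indices as $(\grj,k)$, where $1\leq k\leq n$ and $\grj$ runs over the rectangle $R$ formed by the first $d-1$ coordinates. Let $\widetilde\B=\B^R$, with norm $\pr{\sum_{\grj\in R}\norm{x_{\grj}}_\B^p}^{1/p}$. Summing \eqref{eq:type} over the coordinates gives $C_{p,\widetilde\B}\leq C_{p,\B}$. Put $Z_0=0$ and
\[
Z_k=\max_{\grj\in R}\norm{S_{\grj,k}}_\B,\qquad D_k=\pr{X_{\grj,k}}_{\grj\in R}\in\widetilde\B.
\]
For the filtration $\Gca^d$, the sequence $\pr{D_k}$ is a martingale difference sequence, and $\pr{Z_k}$ is a submartingale, being a finite maximum of norms of martingales. Moreover, $Z^*=M_{\grN}$ and $\sum_k\norm{D_k}_{\widetilde\B}^p=Y_{\grN}^p$. Therefore
\begin{equation}
\E{\Phi\pr{M_{\grN}}}\leq\E{\Phi\pr{\kappa Z_n}}
\leq\E{\Phi\pr{\lambda^{d-1}\kappa\norm{\sum_{k=1}^nD_k}_{\widetilde\B}}}
\leq\E{\Phi\pr{\lambda^dY_{\grN}}}.
\end{equation}
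The first inequality is Lemma~\ref{lem:level}. The second is the induction hypothesis for the family $\pr{\kappa\sum_{k=1}^nX_{\grj,k}}_{\grj\in R}$, which satisfies \eqref{eq:directional} for $\Gca^1,\dots,\Gca^{d-1}$. The third is Lemma~\ref{lem:martingale} in $\widetilde\B$, applied to $\pr{\lambda^{d-1}\kappa D_k}_k$ with $C=C_{p,\B}$. This proves \eqref{eq:modular}.

Finally, $\Phi\geq1$ on $[1,\infty)$, so \eqref{eq:modular} and \eqref{eq:Phi} give
\begin{equation}\label{eq:markov}
\PP\pr{M_{\grN}>t}\leq\lambda^{dq}\,\E{\Phi\pr{Y_{\grN}/t}}=\lambda^{dq}\int_0^\infty\Phi'(u)\,\PP\pr{Y_{\grN}>tu}\dd u.
\end{equation}
Since $\Phi'(u)=qu^{q-1}$ on $(0,1)$ and $\Phi'(u)=pu^{p-1}\leq qu^{p-1}$ on $(1,\infty)$, we obtain \eqref{eq:main}. \qed

\subsection{Proof of Corollary~\ref{cor:convex}}

The function $g(x)=\int_0^{x_+}\min\ens{u,1}^{q/p-1}\dd u$ is convex and non-decreasing on $\R$. We have $g(x^p)=(p/q)x^q$ for $0\leq x\leq1$ and $g(x^p)=p/q+x^p-1$ for $x>1$. Thus $g(x^p)\leq\Phi(x)\leq(q/p)g(x^p)$ for all $x\geq0$, and
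\[
\E{\Phi\pr{Y_{\grN}/t}}\leq\frac qp\E{g\pr{Y_{\grN}^p/t^p}}\leq\frac qp\E{g\pr{V^p/t^p}}\leq\frac qp\E{\Phi\pr{V/t}}.
\]
Together with \eqref{eq:markov}, this gives \eqref{eq:convex}. The integral form follows from the expression of $\Phi'$ above. \qed

\subsection{Proof of Theorem~\ref{thm:rates}}

Take $p=r$, $q=2r$, and put $\beta=r\alpha-1>0$. The random variable $Y_{\grn}^r$ is the average of the $\abs{\grn}$ identically distributed variables $\abs{\grn}\norm{X_{\gri}}_\B^r$. Jensen's inequality thus gives $Y_{\grn}^r\conv\abs{\grn}\norm{X_{\gr{1}}}_\B^r$. By \eqref{eq:convex} with $t=\varepsilon\abs{\grn}^\alpha$,
\[
\abs{\grn}^{r\alpha-2}\PP\pr{M_{\grn}>\varepsilon\abs{\grn}^\alpha}\leq2\lambda^{2rd}\,\E{\xi^r\abs{\grn}^{-1}\min\ens{1,\xi^r\abs{\grn}^{-\beta}}}.
\]
It remains to sum over $\grn$, to apply \eqref{eq:series} with $y=\xi^r$, and to note that $1+\log_+\xi^r\leq r\pr{1+\log_+\xi}$. \qed

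\appendix

\section{Appendix}

\subsection{Doob's inequality}

We used the following classical form \cite[Chapter~VII, Theorem~3.4]{Doo53}. If $p>1$ and $\pr{Z_k}_{k=0}^n$ is a non-negative submartingale, then
\begin{equation}\label{eq:doob}
\E{\max_{0\leq k\leq n}Z_k^p}\leq\pr{\frac p{p-1}}^p\E{Z_n^p}.
\end{equation}

\subsection{A numerical series}

The following bound is needed only for Theorem~\ref{thm:rates}. For $\beta>0$ and $y\geq0$,
\begin{equation}\label{eq:series}
\sum_{\grn\smd\gr{1}}\abs{\grn}^{-1}\min\ens{1,y\abs{\grn}^{-\beta}}\leq e\pr{1+1/\beta}^d\pr{1+\log_+y}^d.
\end{equation}
Indeed, let $\theta=1/(1+\log_+y)\in(0,1]$. Then $\min\ens{1,z}\leq z^\theta$ for $z\geq0$, and $y^\theta\leq e$. The series is therefore at most $e\pr{\sum_{m\geq1}m^{-1-\beta\theta}}^d$, and $\sum_{m\geq1}m^{-1-\beta\theta}\leq1+1/(\beta\theta)\leq(1+1/\beta)/\theta$.

\end{document}
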